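\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}
\title{Competitive Lotka-Volterra Systems Driven by Space-Time White Noise: A Short Proof of Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Yin showed that the competitive Lotka-Volterra reaction-diffusion system with multiplicative space-time white noise has a unique global mild solution, which is non-negative and has all moments in the supremum norm. This paper gives a short proof of their theorem in which neither the coefficients are truncated nor the noise is approximated. The solution is the limit of a single Picard iteration that takes the positive part at each step. Non-negativity is proved path by path: the noise is switched off wherever a component is negative, so the classical maximum principle applies there. No comparison theorem or It\^o formula is needed.
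\end{abstract}
\end{frontmatter}

\section{Introduction}
In the Lotka-Volterra model of competition, each of two species grows logistically and is held back by the other. If the species diffuse in a closed habitat $[0,1]$ and their growth rates fluctuate in time and space, their densities satisfy
\begin{equation}\label{eq-main}
\begin{cases}
\partial_tU=\partial_x^2U+U(m_1-a_1U-b_1V)+\sigma_1U\dot W_1,\\
\partial_tV=\partial_x^2V+V(m_2-a_2V-b_2U)+\sigma_2V\dot W_2,\\
\partial_xU=\partial_xV=0\quad\text{at }x=0,1,\\
U(0,\cdot)=U_0,\quad V(0,\cdot)=V_0.
\end{cases}
\end{equation}
Here $\dot W_1,\dot W_2$ are space-time white noises, and $m_i,a_i,b_i,\sigma_i$ are continuous functions of $x$ with $a_i,b_i\ge0$. Any of these functions may vanish.

System \eqref{eq-main} was proposed by Nguyen and Yin \cite{NY}, with $C^2$ coefficients and $m_i\geq0$. Their main theorem \cite[Theorem 3.1]{NY} says that continuous non-negative data give a unique global mild solution, that this solution is non-negative, and that its supremum over a bounded time interval has all moments. This is the theorem we reprove. Their further results, on strict positivity, regularity, densities and longtime behavior, build on it and are not treated here.

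The proof in \cite{NY} follows the scheme of Cerrai \cite{Cer03}. The stochastic convolution is estimated by factorization in fractional Sobolev spaces. The reaction term is truncated, and the truncated systems are solved on successive short intervals. Their solutions are shown to be non-negative, bounded uniformly in the truncation level, and consistent, and are then pasted together. For non-negativity, \cite{NY} refers to earlier arguments for trace-class noise. Milesis and Salins \cite{MS26} recently treated much more general reactions, again by factorization and truncation. They obtain non-negativity from the comparison theory of Kotelenez \cite{Kot92}.

Non-negativity is the delicate step. For trace-class noise one can apply It\^o's formula to $\int (U^-)^2dx$, but for white noise this formula is not directly available. The established remedy is to introduce discretized or regularized equations, prove non-negativity for them, and prove that their solutions converge; see Mueller \cite{Mue91}, Donati-Martin and Pardoux \cite{DP93}, and Shiga \cite{Shi94}. The recent proofs in \cite[Proposition 4.3]{FSY26} and \cite[Proposition 2.1]{LXY26} also pass through regularized equations.

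Our proof needs neither truncated nor regularized equations. Write the mild form of \eqref{eq-main} as $Z=\Phi(Z)$, where $Z=(U,V)$. There are two steps.
\begin{itemize}
\item We iterate $Z^{n+1}=\Phi(Z^n)^+$. The iterates are non-negative by definition, so the competition terms have a favorable sign and all moments are bounded from the outset. These bounds make the iteration converge on every time interval, to a solution of $Z=\Phi(Z)^+$.
\item On the open set where a component of $\Phi(Z)$ is negative, the same component of $Z$ is zero, and so are its drift and its noise. That component of $\Phi(Z)$ therefore solves the deterministic heat equation there, and the maximum principle shows that the set is empty. Hence $Z=\Phi(Z)$.
\end{itemize}
Beyond the construction of the stochastic integral, we quote only the Burkholder-Davis-Gundy inequality, Kolmogorov's continuity test and the stochastic Fubini theorem.

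Several ingredients are borrowed. Dropping the competition terms in the moment bound is the idea of \cite{NY}. Inserting positive parts in the coefficients is a standard device for reaction-diffusion systems; see, e.g., \cite{Pie10}. The stochastic convolution is estimated by the method of Walsh \cite{Wal86}. Splitting an error at an exit time, and controlling the exit event by moments, is familiar from the analysis of Euler schemes \cite{HMS02}; tail bounds play a similar role for truncated SPDEs in \cite{FKN24}. The second step is a space-time version of the well-known fact that a one-dimensional diffusion cannot enter an open half-line on which its coefficients vanish. Our contribution is the use of that pathwise argument for white noise, for which we know no earlier reference, and its combination with the positive-part iteration.

Section \ref{sec:for} fixes the setting, Section \ref{sec:wel} contains the theorem and its proof, and Section \ref{sec:con} has closing comments. The quoted facts are stated in Section \ref{sec:app}.

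\section{Formulation}\label{sec:for}
Let $E=C([0,1],\R^2)$ with norm $|z|_E=\sup_x|z(x)|$. Inequalities between vectors and positive parts of vectors are taken componentwise. We work on a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ satisfying the usual conditions. Denote by $\CC$ the space of adapted processes with continuous paths in $E$, and put
$$
\|Z\|_t=\sup_{s\le t}|Z(s)|_E,\qquad Z\in\CC.
$$
Unless stated otherwise, constants $c$ depend only on the coefficients, the exponent $p$ and the time horizon $T$.

For $z=(u,v)\in E$, the reaction term is
$$
F(z)=\big(u(m_1-a_1u-b_1v),\;v(m_2-a_2v-b_2u)\big).
$$
With $\bar m=\max_{i,x}|m_i(x)|$, it satisfies
\begin{gather}
F(z)\le\bar m z\quad\text{if }z\ge0,\label{F-upper}\\
|F(z)-F(z')|_E\le c\,(1+|z|_E+|z'|_E)\,|z-z'|_E.\label{F-lip}
\end{gather}

\para{The Neumann heat kernel.}
Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, $e_0=1$, and $e_k(x)=\sqrt2\cos k\pi x$ for $k\geq 1$. For $t>0$ the kernel has the two classical expressions
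\begin{equation}\label{kernel}
\begin{aligned}
G_t(x,y)&=\sum_{j\in\ZZ}\big[\Gamma_t(x-2j-y)+\Gamma_t(x-2j+y)\big]\\
&=\sum_{k\ge0}e^{-\pi^2k^2t}e_k(x)e_k(y).
\end{aligned}
\end{equation}
It is defined for all real $x$, and is even and $2$-periodic in $x$. We set $G_t=0$ for $t\le0$. The operators $e^{t\Delta_N}z=\int_0^1G_t(\cdot,y)z(y)dy$, $t>0$, together with the identity at $t=0$, form a strongly continuous semigroup of order-preserving contractions of $E$.

\para{The driving noise.}
For $i=1,2$, let $W_i=\sum_k\beta_{i,k}e_k$, where $\{\beta_{i,k}\}_{k\ge0}$ are independent $\{\F_t\}$-Brownian motions. Let $W$ be either noise, and let $h$ be a predictable field with $\int_0^T\!\int_0^1h^2\,dyds<\infty$ a.s. Then $M_t=\int_0^t\!\int_0^1h\,W(ds,dy)$ is a continuous local martingale with $\langle M\rangle_t=\int_0^t\!\int_0^1h^2\,dyds$. The integral is \emph{local}:
\begin{equation}\label{local}
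M_T=0\quad\text{a.s. on the event }\{h=0\text{ on }(0,T]\times[0,1]\}.
\end{equation}
Indeed, $M$ stopped at $S=T\wedge\inf\{t:\langle M\rangle_t>0\}$ has zero quadratic variation, so it vanishes, and $S=T$ on this event. Note that the event may depend on the whole path up to time $T$.

\para{Mild solutions.}
Fix $z=(U_0,V_0)\in E$. For $Z=(Z_1,Z_2)\in\CC$, define $\gamma(Z)=(\gamma_1(Z),\gamma_2(Z))$ and $\Phi(Z)$ by
\begin{gather*}
\gamma_i(Z)(t,x)=\int_0^t\!\int_0^1G_{t-s}(x,y)\sigma_i(y)Z_i(s,y)\,W_i(ds,dy),\\
\Phi(Z)(t)=e^{t\Delta_N}z+\int_0^te^{(t-s)\Delta_N}F(Z(s))\,ds+\gamma(Z)(t).
\end{gather*}
A mild solution of \eqref{eq-main} is a process $Z\in\CC$ such that $Z(t,x)=\Phi(Z)(t,x)$ a.s. for each $(t,x)$. Reading the stochastic integral as an $L^2(0,1)$-valued one gives the same notion; see Section \ref{sec:equiv}.

\section{Well-posedness}\label{sec:wel}
\para{The stochastic convolution.}
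We begin with the standard maximal inequality, which shows in particular that $\Phi$ maps $\CC$ into itself.

\begin{prop}\label{prop-conv}
For $Z\in\CC$, the field $\gamma(Z)$ has a continuous version. For every $p>16$ and every stopping time $\tau\le T$,
\begin{equation}\label{conv}
\E\|\gamma(Z)\|_\tau^p\le c\,\E\int_0^\tau|Z(s)|_E^p\,ds.
\end{equation}
\end{prop}

\begin{proof}
Let $0\le t\le t'\le T$, $x,x'\in[0,1]$, and $\delta=|t-t'|+|x-x'|$. Put $\kappa(s)=|t-s|^{-3/4}+|t'-s|^{-3/4}$. We claim that for $s\in[0,T]\setminus\{t,t'\}$,
\begin{equation}\label{incr}
\int_0^1|G_{t-s}(x,y)-G_{t'-s}(x',y)|^2dy\le c\,\delta^{1/4}\kappa(s).
\end{equation}
For $s<t$, Parseval's identity bounds the left side by
$$
c\sum_{k\ge1}e^{-2\pi^2k^2(t-s)}(1\wedge k^2\delta)^2
\le c\,\delta^{1/4}\sum_{k\ge1}k^{1/2}e^{-2\pi^2k^2(t-s)}
\le \frac{c\,\delta^{1/4}}{(t-s)^{3/4}}.
$$
For $t<s<t'$, it gives the bound $c(t'-s)^{-1/2}$, which suffices because $t'-s\le\delta$. For $s>t'$ the left side is zero. This proves \eqref{incr}.

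Suppose that $K=\E\int_0^\tau|Z(s)|_E^pds$ is finite. Let $X$ be defined as $\gamma(Z)$ is, with $Z\mathbf 1_{(0,\tau]}$ in place of $Z$. The Burkholder-Davis-Gundy inequality, \eqref{incr} and H\"older's inequality give
$$
\E|X(t,x)-X(t',x')|^p\le c\,\delta^{p/8}\,\E\Big(\int_0^\tau\kappa(s)|Z(s)|_E^2\,ds\Big)^{p/2}\le cK\delta^{p/8},
$$
since $\frac34\cdot\frac p{p-2}<1$. As $p/8>2$, Kolmogorov's test yields a continuous version of $X$ with $\E\|X\|_T^p\le cK$. By \eqref{local}, $\gamma(Z)(t,x)=X(t,x)$ a.s. on $\{t\le\tau\}$.

Apply this first to $\tau=T\wedge\inf\{t:|Z(t)|_E\ge R\}$, $R\in\N$. On each path $\tau=T$ for large $R$, so $\gamma(Z)$ has a continuous version. For any $\tau$ with $K<\infty$, this version agrees with $X$ on $[0,\tau]\times[0,1]$ by continuity, and \eqref{conv} follows.
\end{proof}

\para{A pathwise maximum principle.}
The next proposition takes the place of a comparison theorem. It assumes no Lipschitz condition and no moments.

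\begin{prop}\label{prop-max}
Let $u,f,g$ be adapted continuous real fields on $\R_+\times[0,1]$, and let $0\le u_0\in C([0,1],\R)$. Assume that for each $(t,x)$, a.s.,
\begin{equation}\label{linear}
\begin{aligned}
u(t,x)=(e^{t\Delta_N}u_0)(x)&+\int_0^t\!\int_0^1G_{t-s}(x,y)f(s,y)\,dyds\\
&+\int_0^t\!\int_0^1G_{t-s}(x,y)g(s,y)\,W(ds,dy).
\end{aligned}
\end{equation}
If a.s. $f\ge0$ and $g=0$ on the set $\{(t,x):u(t,x)<0\}$, then a.s. $u\ge0$ everywhere.
\end{prop}

\begin{proof}
Extend $u$ to an even $2$-periodic function of $x\in\R$. Then \eqref{linear} holds for all $t>0$ and $x\in\R$. We first recall its weak form. For $\varphi\in C_c^\infty((0,\infty)\times\R)$, put
$$
\hat\varphi(s,y)=\sum_{j\in\ZZ}\big[\varphi(s,2j+y)+\varphi(s,2j-y)\big].
$$
Since $\Gamma$ is the fundamental solution of the heat equation, \eqref{kernel} gives
$$
\int_s^\infty\!\!\int_\R G_{t-s}(x,y)(-\partial_t-\partial_x^2)\varphi(t,x)\,dxdt=\hat\varphi(s,y),\qquad s\geq 0.
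$$
Integrate \eqref{linear} against $(-\partial_t-\partial_x^2)\varphi$ and use the ordinary and stochastic Fubini theorems. As $\hat\varphi(0,\cdot)=0$, we get, a.s.,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\R u\,(-\partial_t-\partial_x^2)\varphi\,dxdt
=\int_0^\infty\!\!\int_0^1\hat\varphi\,\big[f\,dyds+g\,W(ds,dy)\big].
\end{equation}

Let $\rho_n$ be a smooth probability density with compact support in $(0,1/n)^2$. For $t\ge0$ and $x\in\R$, set
$$
u_n(t,x)=\iint\rho_n(s-t,y-x)\,u(s,y)\,dyds.
$$
Thus $u_n$ is smooth, and $u_n(t,x)$ is an average of $u$ over the square $Q_n(t,x)=(t,x)+[0,1/n]^2$. For $\varphi=\rho_n(\cdot-t,\cdot-x)$, the left side of \eqref{weak} equals $(\partial_t-\partial_x^2)u_n(t,x)$. On the event that $u<0$ on $Q_n(t,x)$, the symmetries of $u$ give $u<0$ wherever $\hat\varphi\ne0$. On this event $\hat\varphi f\ge0$ and $\hat\varphi g\equiv0$, so the stochastic integral vanishes by \eqref{local}. Hence, a.s.,
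\begin{equation}\label{super}
u<0\text{ on }Q_n(t,x)\quad\Longrightarrow\quad(\partial_t-\partial_x^2)u_n(t,x)\ge0.
\end{equation}
Outside one null set, \eqref{super} holds for all $n$ and all rational $(t,x)$. It then holds for all $(t,x)\in\R_+\times\R$, because its hypothesis is an open condition on $(t,x)$ and its conclusion is a closed one.

The rest is deterministic. Fix such a path and $T>0$. Let $\eps_n$ be the largest oscillation of $u$ on a square $Q_n(t,x)$ with $t\le T$; by uniform continuity, $\eps_n\to0$. The function $w=e^{-t}(u_n+\eps_n)$ is periodic in $x$, so it attains its minimum over $[0,T]\times\R$ at some $(t,x)$. Suppose that $w(t,x)<0$. Then
$$
u\le u_n(t,x)+\eps_n<0\quad\text{on }Q_n(t,x).
$$
Since $u_0\geq 0$, this forces $t>0$, so minimality gives $\partial_tw\le0\le\partial_x^2w$ at $(t,x)$. But \eqref{super} gives $(\partial_t-\partial_x^2)w\ge-w>0$ there, a contradiction. Therefore $w\ge0$, and $u\ge u_n-\eps_n\ge-2\eps_n$ on $[0,T]\times\R$. Let $n\to\infty$.
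\end{proof}

\para{Existence, uniqueness and non-negativity.}
We can now prove \cite[Theorem 3.1]{NY}.

\begin{thm}\label{thm-main}
Let $z=(U_0,V_0)\in E$ with $U_0,V_0\ge0$. Then \eqref{eq-main} has a mild solution $Z=(U,V)$ such that, a.s., $U(t),V(t)\ge0$ for all $t\ge0$. For all $T>0$ and $p\ge1$ it belongs to $L^p(\Omega;C([0,T],E))$, and
\begin{equation}\label{moment}
\E\|Z\|_T^p\le c\,|z|_E^p.
\end{equation}
Every mild solution on $[0,T]$ with initial value $z$, whatever its sign or integrability, is indistinguishable from $Z$ on $[0,T]$.
\end{thm}

\begin{proof}
By Jensen's inequality it is enough to consider $p>16$. For $X,X'\in\CC$ and a stopping time $\tau\le T$, \eqref{F-lip}, H\"older's inequality and \eqref{conv} give
\begin{equation}\label{lip}
\E\|\Phi(X)-\Phi(X')\|_\tau^p\le c\,\E\int_0^\tau\big(1+|X|_E+|X'|_E\big)^p\,|X-X'|_E^p\,ds.
\end{equation}
Define non-negative processes $Z^n\in\CC$ by
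$$
Z^0=0,\qquad Z^{n+1}=\Phi(Z^n)^+.
$$

\begin{lem}\label{lem-bound}
For all $p>16$ and $T>0$, $\sup_n\E\|Z^n\|_T^p\le c\,|z|_E^p$.
\end{lem}

\begin{proof}
Since $Z^n\ge0$, \eqref{F-upper} gives
$$
\Phi(Z^n)(t)\le e^{t\Delta_N}z+\bar m\int_0^te^{(t-s)\Delta_N}Z^n(s)\,ds+\gamma(Z^n)(t).
$$
So $|Z^{n+1}(t)|_E$ is at most the norm of the right side. By \eqref{conv},
$$
\E\|Z^{n+1}\|_t^p\le c\,|z|_E^p+c\int_0^t\E\|Z^n\|_s^p\,ds,\qquad t\le T.
$$
Induction on $n$ gives $\E\|Z^n\|_t^p\le c\,|z|_E^p\,e^{ct}$, with the same $c$.
\end{proof}

The Lipschitz constant in \eqref{lip} is unbounded. However, the factor $1/n!$ in Picard's method leaves room for a constant that grows slowly with $n$, and by Lemma \ref{lem-bound} a larger one is rarely needed.

\begin{lem}\label{lem-cauchy}
For all $p>16$ and $T>0$, $\E\|Z^{n+1}-Z^n\|_T^p=O(n^{-2p})$.
\end{lem}

\begin{proof}
Here constants may also depend on $z$. Fix $n\ge1$ and put
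$$
\tau=\inf\Big\{t:\max_{j\le n}|Z^j(t)|_E\ge n^{1/(2p)}\Big\},\qquad
D_j(t)=\E\|Z^{j+1}-Z^j\|_{t\wedge\tau}^p.
$$
Taking positive parts does not increase distances, so \eqref{lip} gives
$$
D_j(t)\le c\sqrt n\int_0^tD_{j-1}(s)\,ds,\qquad 1\le j\le n,\quad t\le T.
$$
Since $D_0(T)\le c$ and $n!\ge(n/e)^n$, it follows that
$$
D_n(T)\le c\,\frac{(cT\sqrt n)^n}{n!}=O(n^{-2p}).
$$
Markov's inequality and Lemma \ref{lem-bound}, with exponent $q=2p(4p+1)$, give
$$
\PP\{\tau<T\}\le n^{-q/(2p)}\sum_{j=1}^n\E\|Z^j\|_T^q=O(n^{-4p}).
$$
By the Cauchy-Schwarz inequality and Lemma \ref{lem-bound} with exponent $2p$,
$$
\E\|Z^{n+1}-Z^n\|_T^p\le D_n(T)+c\,\PP\{\tau<T\}^{1/2}=O(n^{-2p}),
$$
as claimed.
\end{proof}

\para{End of the proof of Theorem \ref{thm-main}.}
By Lemma \ref{lem-cauchy}, the series $\sum_n\|Z^{n+1}-Z^n\|_T$ converges a.s. and in $L^p(\Omega)$, for all $p$ and $T$. Hence $Z^n$ converges in every $L^p(\Omega;C([0,T],E))$ to a non-negative process $Z\in\CC$, which satisfies \eqref{moment} by Lemma \ref{lem-bound}. By \eqref{lip} with $\tau=T$ and the Cauchy-Schwarz inequality, $\Phi(Z^n)\to\Phi(Z)$ in the same spaces. Therefore
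$$
Z=\Phi(Z)^+.
$$
Let $u$ be the $i$-th component of $\Phi(Z)$. It satisfies \eqref{linear} with $W=W_i$, $f=F_i(Z)$ and $g=\sigma_iZ_i$. Both $f$ and $g$ contain the factor $Z_i=u^+$, so they vanish on $\{u<0\}$. Proposition \ref{prop-max} gives $u\ge0$. Thus $Z=\Phi(Z)$, and $Z$ is a mild solution.

Finally, let $Z'$ be any mild solution on $[0,T]$ with initial value $z$. For $R>2|z|_E$, put
$$
\tau_R=T\wedge\inf\{t:|Z(t)|_E+|Z'(t)|_E\ge R\}.
$$
The function $D(t)=\E\|Z-Z'\|_{t\wedge\tau_R}^p$ is bounded by $R^p$, and \eqref{lip} gives $D(t)\le c(1+R)^p\int_0^tD(s)ds$. By Gronwall's inequality, $D=0$. On each path $\tau_R=T$ for large $R$, so $Z'=Z$ on $[0,T]$ a.s.
\end{proof}

\begin{rem}
Continuous dependence on the data follows as in \cite[Proposition 3.2]{NY}. Let $Z,Z'$ start from non-negative $z,z'$ of norm at most $L$, and let $R>2L$. The inequality for $D$ gains the term $c|z-z'|_E^p$, and \eqref{moment} gives $\PP\{\tau_R<T\}\le cL^2/R^2$. Hence
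$$
\E\|Z-Z'\|_T^p\le c\,e^{c(1+R)^p}|z-z'|_E^p+cL^{p+1}/R.
$$
So the solution map is uniformly continuous on bounded sets of non-negative data.
\end{rem}

\section{Conclusion}\label{sec:con}
The well-posedness of \eqref{eq-main} follows from one maximal inequality, one Picard iteration and the deterministic maximum principle. The reaction term entered only through \eqref{F-upper}, \eqref{F-lip}, and the fact that $F_i(z)\ge0$ at points where $z\geq 0$ and $z_i=0$. The same proof therefore covers any finite number of competing species. Independence of the noises acting on different species was not used.

\section{Appendix: Background materials}\label{sec:app}
\subsection{Quoted results}
\para{Burkholder-Davis-Gundy inequality} \cite[Theorem IV.4.1]{RY99}.
If $M$ is a continuous local martingale with $M_0=0$ and $p>0$, then $\E|M_T|^p\le c_p\,\E\langle M\rangle_T^{p/2}$.

\para{Kolmogorov's test} \cite[Theorem I.2.1 and its proof]{RY99}.
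Let $X$ be a random field on $[0,T]\times[0,1]$ with $X(0,0)=0$. Suppose that $\E|X(\xi)-X(\eta)|^p\le K|\xi-\eta|^\beta$ for all $\xi,\eta$, where $p\ge1$ and $\beta>2$. Then $X$ has a continuous version, and $\E\sup|X|^p\le c_{p,\beta,T}K$.

\para{Stochastic Fubini theorem} \cite[Theorem 2.6]{Wal86}.
Let $\mu$ be a finite signed measure, and let $h_\lambda(s,y)$ be a jointly measurable family of predictable fields with
$$
\int\!\int_0^T\!\!\int_0^1h_\lambda(s,y)^2\,dyds\,|\mu|(d\lambda)<\infty\quad\text{a.s.}
$$
Then the integrals of $h$ with respect to $\mu(d\lambda)$ and $W(ds,dy)$ may be interchanged. In \cite{Wal86} the displayed quantity has finite expectation; the stated form follows by stopping and \eqref{local}. We use it for $h_{(t,x)}(s,y)=G_{t-s}(x,y)g(s,y)$ with $g$ continuous and $t\le T$. The condition then holds because $\int_0^1G_r(x,y)^2dy\le cr^{-1/2}$ for $0<r\le T$.

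\subsection{The two notions of mild solution}\label{sec:equiv}
Theorem 3.1 of \cite{NY} is phrased with the $L^2(0,1)$-valued integrals
$$
I_i(t)=\int_0^te^{(t-s)\Delta_N}\sigma_iZ_i(s)\,dW_i(s),
$$
where $\sigma_iZ_i(s)$ acts by multiplication. The agreement with Section \ref{sec:for} is standard \cite{DQ11}, and we recall the reason. For $Z\in\CC$, the integrand is the operator with kernel $G_{t-s}(x,y)\sigma_i(y)Z_i(s,y)$. Its squared Hilbert-Schmidt norm is at most $c(t-s)^{-1/2}|Z(s)|_E^2$, so $I_i(t)$ is well defined. Its inner product with $e_k$ is
$$
\int_0^t\!\int_0^1e^{-\pi^2k^2(t-s)}e_k(y)\sigma_i(y)Z_i(s,y)\,W_i(ds,dy).
$$
By the stochastic Fubini theorem, this is also the inner product of $\gamma_i(Z)(t)$ with $e_k$. Hence $I_i(t)=\gamma_i(Z)(t)$ in $L^2(0,1)$ a.s. for each $t$. Since $Z$ and $\Phi(Z)$ are continuous, the two formulations have the same solutions in $\CC$.

\begin{thebibliography}{99}

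\bibitem{Cer03} S. Cerrai, Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term, Probab. Theory Related Fields 125 (2003) 271--304.

\bibitem{DQ11} R.C. Dalang, L. Quer-Sardanyons, Stochastic integrals for spde's: a comparison, Expo. Math. 29 (2011) 67--109.

\bibitem{DP93} C. Donati-Martin, E. Pardoux, White noise driven SPDEs with reflection, Probab. Theory Related Fields 95 (1993) 1--24.

\bibitem{FSY26} L.W.-T. Fan, Z. Sun, J. Yang, Comparison principles for stochastic reaction-diffusion equations on metric measure spaces, arXiv:2610.07790 (2026).

\bibitem{FKN24} M. Foondun, D. Khoshnevisan, E. Nualart, On the well-posedness of SPDEs with locally Lipschitz coefficients, arXiv:2411.09381 (2024).

\bibitem{HMS02} D.J. Higham, X. Mao, A.M. Stuart, Strong convergence of Euler-type methods for nonlinear stochastic differential equations, SIAM J. Numer. Anal. 40 (2002) 1041--1063.

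\bibitem{Kot92} P. Kotelenez, Comparison methods for a class of function valued stochastic partial differential equations, Probab. Theory Related Fields 93 (1992) 1--19.

\bibitem{LXY26} P.-S. Li, J. Xiong, X. Yang, Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient, arXiv:2611.26544 (2026).

\bibitem{MS26} D. Milesis, M. Salins, Global in time solutions to stochastic reaction-diffusion systems with superlinear reactions satisfying a triangular control of mass, arXiv:2604.06645 (2026).

\bibitem{Mue91} C. Mueller, On the support of solutions to the heat equation with noise, Stochastics Stochastics Rep. 37 (1991) 225--245.

\bibitem{NY} N.N. Nguyen, G. Yin, Stochastic Lotka-Volterra competitive reaction-diffusion systems perturbed by space-time white noise: modeling and analysis, arXiv:2012.09549 (2020).

\bibitem{Pie10} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, Milan J. Math. 78 (2010) 417--455.

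\bibitem{RY99} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, Berlin, 1999.

\bibitem{Shi94} T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, Canad. J. Math. 46 (1994) 415--437.

\bibitem{Wal86} J.B. Walsh, An introduction to stochastic partial differential equations, in: \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV--1984, Lecture Notes in Math. 1180, Springer, Berlin, 1986, pp. 265--439.

\end{thebibliography}

\end{document}
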